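\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\GG}{\mathfrak G}
\numberwithin{equation}{section}
\title{Sharp finite-tower bounds for Skolem functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

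\begin{abstract}
We give a short proof of Weiermann's bounds for the Skolem functions
below a finite exponential tower, in a stronger form. With
$E_0(u)=u$, $E_{n+1}(u)=2^{E_n(u)}$ and $\omega_0=1$,
$\omega_{k+1}=\omega^{\omega_k}$, we show that
\[
 |\Sk_{<E_n(x^m)}|<\omega_{n+2}\qquad(n,m\ge1).
\]
The index $n+2$ is optimal, and the fragment below $E_n(x)$ has order
type exactly $\omega_{n+1}$. In particular $|\Sk|=\varepsilon_0$.
The proof rests on one observation: Skolem functions can accumulate
only at scales supplied by a fixed well-ordered monoid of derivatives.
Apart from classical facts about well orders, the argument needs only
a lemma of Berarducci and Mamino on the ratio of two Skolem functions,
whose proof is recalled.
\end{abstract}

\tableofcontents

\section{Introduction}

The Skolem functions are the functions of a positive real variable
that can be built from $1$ and $x$ using sums, products and powers.
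Their set $\Sk$ is ordered by comparing values at large arguments.
Skolem found a subset of order type $\varepsilon_0$ and conjectured
that the whole set has this type \cite{Skolem}. The order is total by
Hardy's work on logarithmico-exponential functions \cite{Hardy}, and
Ehrenfeucht deduced from Kruskal's theorem that it is a well order
\cite{Ehrenfeucht}.

Let $|A|$ denote the order type of a well-ordered set $A$, and let
$\Sk_{<R}$ be the set of Skolem functions below $R$. Towers of
functions and of ordinals are denoted by
\[
 E_0(u)=u,\quad E_{n+1}(u)=2^{E_n(u)},\qquad
 \omega_0=1,\quad\omega_{k+1}=\omega^{\omega_k}.
\]

Schmidt proved $|\Sk|\le\Gamma_0$ \cite{Schmidt}, and Levitz lowered
the bound to the first fixed point of
$\alpha\mapsto\varepsilon_\alpha$ \cite{Levitz}. Exact values were
then found for small fragments: $|\Sk_{<2^{2^x}}|=\omega_3$ by van den
Dries and Levitz \cite{DL}, and
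$|\Sk_{<2^{x^m}}|=\omega^{\omega^{2m-1}}$ by Dahn \cite{Dahn}.
Berarducci and Mamino showed that the limits of the ratios $f/g$, for a
fixed $g\in\Sk$ and varying $f\in\Sk$, have no real accumulation
point, and they deduced $|\Sk_{<2^{x^x}}|\le\varepsilon_0$ \cite{BM}.

The conjecture was settled by Weiermann \cite{W}, who proved
\begin{equation}\label{eq:W}
 |\Sk_{<E_n(x^m)}|<\omega_{r_n},\qquad
 |\Sk_{<E_n(x^m)}/{\asymp}|<\omega_{r_n-1},\qquad
 r_n=2+\frac{n(n+3)}2,
\end{equation}
for $n\ge1$ and $m\ge2$, with $\omega_{10}$ in the first bound when
$n=3$. Here $f\asymp g$ means that $f/g$ and $g/f$ are bounded. His
proof analyses coefficients of transseries and estimates five families
of local counts by a joint recursion. Each step in the height of the
tower contains a further induction over a hierarchy of windows.

We prove, for all $n,m\ge1$,
\[
 |\Sk_{<E_n(x^m)}|<\omega_{n+2},\qquad
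 |\Sk_{<E_n(x^m)}/{\asymp}|<\omega_{n+1}.
\]
This contains \eqref{eq:W} and the bound for $n=3$. It also gives
$|\Sk_{<E_n(x)}|=\omega_{n+1}$ for every $n\ge2$, which extends the
theorem of van den Dries and Levitz to all heights.

The idea is to compare two terms only when one arises from the other
by increasing subterms. Dickson's lemma reduces every count to
finitely many situations of this kind. In such a comparison nothing
cancels: the change in the value has the size of the change in a
subterm multiplied by a derivative. Up to constant factors, all these
derivatives lie in a single well-ordered monoid $M$, generated by $x$
and the functions $u^{v-1}$. It follows that an interval contains only
finitely many Skolem functions up to a given error, unless some
element of $M$ is intermediate in size between the error and the
length of the interval. Counting Skolem functions is thereby reduced
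to counting growth rates in $M$, that is, elements of $\log M$ up to
bounded error. A second argument of the same shape counts these, and
each exponential in the tower costs exactly one exponential in the
ordinal.

Several ideas come from earlier work. Splitting off a dominant summand
and inducting along the well order is the method of the discreteness
theorem in \cite{BM}, and Lemma~\ref{lem:assembly} is modelled on the
estimate for finite sums given there. From \cite{W} we take the
induction on the height of the tower, the need for bounds that are
uniform in the position of an interval, the use of finitely many
cells, and the description of the growth rate of a logarithm in
Lemma~\ref{lem:monoid}(iv). The new ingredients are the monoid $M$ and
Propositions~\ref{prop:skolem} and~\ref{prop:log}. No result of
\cite{W} is assumed, nor is the discreteness theorem.

\section{Conventions and plan of the proof}

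We work in the ordered field $K$ of germs at $+\infty$ of Hardy's
logarithmico-exponential functions \cite{Hardy}. It contains $\R$ and
$x$ and is closed under $\exp$ and under $\log$ of positive elements,
so $\Sk\subseteq K$. We write $f\preceq g$ for $f=O(g)$, $f\prec g$
for $f=o(g)$, and $f\asymp g$ when $f\preceq g\preceq f$. The classes
of $\asymp$ are the \emph{Archimedean classes}. For $g\ne0$, either
$f\prec g$ or $g\preceq f$.

The letters $U,V$ denote convex subgroups of $(K,+)$, such as $\{0\}$
and $O(\sigma)=\{f:f\preceq\sigma\}$. They are linearly ordered by
inclusion, and $f\preceq g\in U$ implies $f\in U$. For $\lambda>0$,
the convex subgroup $\lambda U$ depends only on $U$ and the
Archimedean class of $\lambda$. For a well-ordered $X\subseteq K$ put
\[
 |X|_U=\text{the order type of the image of $X$ in $K/U$}.
\]
Thus $|X|_{\{0\}}=|X|$, and $|X/{\asymp}|=|\log X|_{O(1)}$ if
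$X\subseteq K^{>0}$. For $\rho>0$, a set is \emph{$\rho$-bounded} if
it lies in an interval of length $k\rho$ for some $k\in\N$. No
restriction is placed on the position of that interval.

Natural sum and natural product of ordinals are written $\oplus$ and
$\odot$. We call the ordinals $\omega^{\omega^\gamma}$ \emph{closed},
because the set of ordinals below any of them is closed under $\oplus$
and $\odot$.

Sections~\ref{sec:monoid} and~\ref{sec:cells} introduce the monoid and
three counting lemmas. The two main estimates are in
Sections~\ref{sec:skolem} and~\ref{sec:log}, and
Section~\ref{sec:height} combines them. The last section derives the
exact values.

\section{Classical inputs}

We use the following published facts.
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=3.2em]
\item $\Sk$ is well ordered \cite{Ehrenfeucht}.
\item A union of two well-ordered subsets $A,B$ of a linear order has
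type at most $|A|\oplus|B|$. If $A,B$ are well orders and a map from
$A\times B$ to a linear order is weakly increasing in each argument,
then its image is well ordered, of type at most $|A|\odot|B|$
\cite{Carruth,dJP}; see also \cite[Fact~4.1]{BM}.
\item The finite sums of a well-ordered set of positive elements of an
ordered abelian group form a well-ordered set \cite{Carruth}. A subset
of a finite product of well orders, ordered coordinatewise, has
finitely many minimal elements, and each of its elements lies above
one of them (Dickson's lemma; see \cite{dJP}).
\item If $f,g\in\Sk$ and $f\prec g$, then $xf\preceq g$
\cite[\S9]{BM}.
\end{enumerate}
Fact (I4) enters only at the bottom of the induction on height. Its
proof is recalled in Appendix~\ref{app}. Since Skolem functions take
positive integer values at positive integers, we also have
\begin{equation}\label{eq:int}
 f<g\ \Longrightarrow\ f+1\le g\qquad(f,g\in\Sk).
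\end{equation}

\section{The monoid of derivatives}\label{sec:monoid}

\begin{definition}
Let $M$ be the multiplicative monoid generated by $x$ and the germs
$u^{v-1}$, where $u,v\in\Sk$, $u\ge2$ and $v\ge3$. Put
\[
 L=\log M,\qquad \Lambda=M\cup M\log x,\qquad
 G=\{f/g:f,g\in\Sk\}.
\]
\end{definition}

The set $G$ is a multiplicative group. It contains $M$, since
$u^{v-1}=u^v/u$. Also $1\in\Lambda$ and $M\Lambda\subseteq\Lambda$.

\begin{lemma}[Growth rates]\label{lem:monoid}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $L$ and $M$ are well ordered.
\item For each $t\in\Sk$ there is $t^*\in M$ with $t^*\le t$ and
$t^*\asymp t$.
\item If $u,v\in\Sk$ and $u,v\ge2$, then $vu^{v-1}$ has the
Archimedean class of an element of $M$.
\item Each $\log t$ with $2\le t\in\Sk$, and each nonzero element of
$L$, has the Archimedean class of an element of $\Lambda$.
\end{enumerate}
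\end{lemma}
\begin{proof}
The set $L$ consists of $0$ and the finite sums of the positive germs
$\log x$ and $(v-1)\log u$. So (i) follows from (I1)--(I3).

For (ii), induct on a term for $t$. The germs $1$ and $x$ lie in $M$.
For $u+v$ take $\max(u^*,v^*)$, and for $uv$ take $u^*v^*$. A power
$u^v$ with $u,v\ge2$ is itself a generator of $M$, and any other power
equals its base. For (iii), take $v^*u^{v-1}$ if $v\ge3$ and $u^*$ if
$v=2$.

For (iv), induct on terms again. We have $\log(1+1)\asymp1\in\Lambda$
and $\log x\in\Lambda$. If $u\ge2$, then
$\log(u+v)\asymp\log(uv)\asymp\log u$ for $v\le u$, and
$\log(u^v)\asymp v^*\log u$ for all $v$. This proves the claim for
$\log t$. A nonzero element of $L$ has the class of its largest
summand, which is $\log x$ or $(v-1)\log u\asymp v^*\log u$.
\end{proof}

\begin{lemma}[Leading summands]\label{lem:leading}
Let $A$ be $\Sk$ or $L$. Each nonzero $t\in A$ can be written as
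\[
 t=p+w,\qquad p\in A,\quad p\asymp t,\quad w\in A\cup\{0\},
\]
where $p$ has one of the following forms, with $u,v\in\Sk$:
\[
 \begin{array}{lll}
 A=\Sk:&1,\quad x,\quad uv,\quad u^v&(u,v\ge2);\\[2pt]
 A=L:&\log x,\quad (v-1)\log u&(u\ge2,\ v\ge3).
 \end{array}
\]
\end{lemma}
\begin{proof}
The element $t$ is a finite sum of elements of the listed forms. For
$L$ this is the definition. For $\Sk$ it follows by induction on
terms, because a product or power with an argument equal to $1$
coincides with one of its arguments. Let $p$ be a largest summand.
\end{proof}

We fix one such decomposition of each $t$, together with its form and
its parameters $u,v$. For the forms $1$, $x$ and $\log x$ we set
$u=v=1$. In each form, $p$ is a weakly increasing function of $u$ and
$v$.

\section{Cells and gaps}\label{sec:cells}

\subsection{Reduction to cells}

Throughout this subsection $A$ is $\Sk$ or $L$.

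\begin{definition}[Cell]
A set $Y\subseteq A\setminus\{0\}$ is a \emph{cell} if all its members
have the same form and there is a member $t_0=p_0+w_0$, with
parameters $u_0,v_0$, such that every $t=p+w\in Y$ satisfies
\begin{equation}\label{eq:cell}
 u_0\le u,\qquad v_0\le v,\qquad
 p_0\le p\le\tfrac32p_0,\qquad w_0\le w<t_0.
\end{equation}
We write $P$ and $W$ for the sets of values of $p$ and $w$ on $Y$.
\end{definition}

In a cell, $t-t_0=(p-p_0)+(w-w_0)$ is a sum of two nonnegative terms.
Hence $P$ and $W$ are $\rho$-bounded whenever $Y$ is. By
\eqref{eq:cell} and (I2), we also have
\begin{equation}\label{eq:PW}
 p/2<t_0\quad(p\in P),\qquad |Y|_U\le|P|_U\odot|W|_U.
\end{equation}

\begin{lemma}[Finitely many cells]\label{lem:cells}
If $X\subseteq A$ is $\rho$-bounded, then $\{t\in X:t\succeq\rho\}$ is
a finite union of cells.
\end{lemma}
\begin{proof}
We may assume that this set is nonempty. Let $\eta$ be the least
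element of $A$ with $\eta\succeq\rho$. The leading summand of any
$t\succeq\rho$ satisfies $p\ge\eta$. Divide the set into finitely many
pieces, each of a single form and each lying in an interval of length
$\eta/2$. By (I3), the triples $(u,v,w)$ occurring in one piece have
finitely many minimal elements.

Consider the members of the piece whose triples lie above one minimal
triple $(u_0,v_0,w_0)$, belonging to $t_0$. They satisfy $p\ge p_0$,
\[
 p-p_0\le t-t_0\le\eta/2\le p_0/2,\qquad w\le t-\eta<t_0.
\]
So they form a cell.
\end{proof}

\begin{lemma}[Products in a cell]\label{lem:product}
Let $Y$ be a $\rho$-bounded cell in which $p=ab$, where $(a,b)$ is
$(u,v)$ or $(v-1,\log u)$. Let $P_1,P_2$ be the sets of values of
$a,b$, and let $a_0,b_0$ be their values at $t_0$. Then $P_1$ is
$(\rho/b_0)$-bounded, $P_2$ is $(\rho/a_0)$-bounded, and for every $U$,
\[
 |P|_U\le|P_1|_{b_0^{-1}U}\odot|P_2|_{a_0^{-1}U}.
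\]
\end{lemma}
\begin{proof}
Both $(a-a_0)b_0$ and $a_0(b-b_0)$ lie between $0$ and $p-p_0$. This
gives the boundedness assertions, and also $a\le\frac32a_0$ and
$b\le\frac32b_0$. For arbitrary $a,a'\in P_1$ and $b,b'\in P_2$ we
therefore have
\[
 ab-a'b'=(a-a')b+a'(b-b'),\qquad b\asymp b_0,\quad a'\asymp a_0.
\]
So the coset of $ab$ modulo $U$ is determined by the coset of $a$
modulo $b_0^{-1}U$ and the coset of $b$ modulo $a_0^{-1}U$. It is
weakly increasing in each of them, and (I2) applies.
\end{proof}

The \emph{extent} of $X\subseteq A$ is the order type of the least
initial segment of $A$ containing $X$. If $t_0\in X$, any set of
elements of $A$ below $t_0$ has smaller extent than $X$. Both main
estimates are proved by induction on the extent.

\subsection{From gaps to arbitrary intervals}

\begin{definition}[Gap]
Let $\Gamma\subseteq K^{>0}$. A pair $(U,\rho)$ with $\rho>0$ is a
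\emph{$\Gamma$-gap} if every $\sigma\in\Gamma$ with $\sigma\prec\rho$
belongs to $U$.
\end{definition}

In other words, no element of $\Gamma$ has a size strictly between the
error $U$ and the length $\rho$. The following \emph{scaling rule} is
immediate: if $(U,\rho)$ is a $\Gamma$-gap and
$0<\lambda\asymp\lambda'$ with $\lambda'\Gamma'\subseteq\Gamma$, then
$(\lambda^{-1}U,\rho/\lambda)$ is a $\Gamma'$-gap.

\begin{lemma}[Assembly]\label{lem:assembly}
Let $A\subseteq K$ be well ordered, let $\Gamma\subseteq K^{>0}$ and
$R>0$, and let $U_0$ be a convex subgroup. Suppose that ordinals
$\alpha$ and $\beta\ge2$ satisfy the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item The Archimedean classes of
$\Delta=\{\sigma\in\Gamma\setminus U_0:\sigma\prec R\}$ form a well
order of type at most $\alpha$.
\item If $(U,\rho)$ is a $\Gamma$-gap with $U\supseteq U_0$ and
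$\rho\preceq R$, then $|X|_U<\beta$ for every $\rho$-bounded
$X\subseteq A$.
\end{enumerate}
Then $|X|_{U_0}<\beta^{\alpha+1}$ for every $R$-bounded
$X\subseteq A$.
\end{lemma}
\begin{proof}
Induct on $\alpha$, for all $R$ at once. Let $V$ be the union of $U_0$
and the groups $O(\sigma)$ with $\sigma\in\Delta$. It is a convex
subgroup and $(V,R)$ is a $\Gamma$-gap, so $|X|_V<\beta$.

Let $Y$ be the part of $X$ in one coset of $V$, and let $y\in Y$. As
$y-\min Y\in V$, the set $Y_{\le y}$ lies in one coset of $U_0$ or is
$\sigma$-bounded for some $\sigma\in\Delta$. In the second case, (a)
and (b) hold with $\sigma$ in place of $R$ and with some
$\alpha'<\alpha$ in place of $\alpha$. In both cases we obtain
$|Y_{\le y}|_{U_0}\le\beta^\alpha$. These initial segments exhaust
$Y$, so $|Y|_{U_0}\le\beta^\alpha$. Summing over the cosets of $V$ in
their order gives
\[
 |X|_{U_0}\le\beta^\alpha\cdot|X|_V<\beta^{\alpha+1}.\qedhere
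\]
\end{proof}

\section{Skolem functions across a gap}\label{sec:skolem}

\begin{proposition}[Finiteness]\label{prop:skolem}
If $(U,\rho)$ is an $M$-gap, then every $\rho$-bounded $X\subseteq\Sk$
meets only finitely many cosets of $U$.
\end{proposition}
\begin{proof}
Induct on the extent of $X$, for all $M$-gaps at once. Any $t\in X$
with $t\prec\rho$ lies in $U$, because $t\asymp t^*\in M$. By
Lemma~\ref{lem:cells} it is therefore enough to treat one cell
$Y\subseteq X$. The set $W$ is $\rho$-bounded, and its nonzero elements
are Skolem functions below $t_0$. So $|W|_U$ is finite by induction.
In view of \eqref{eq:PW}, it remains to show that $|P|_U$ is finite.

This is clear for the forms $1$ and $x$. In the other two forms
$u,v\le p/2<t_0$, so the induction hypothesis applies to the sets of
values of $u$ and $v$.

Suppose that $p=uv$. By Lemma~\ref{lem:monoid}(ii) and the scaling
rule, $(v_0^{-1}U,\rho/v_0)$ and $(u_0^{-1}U,\rho/u_0)$ are $M$-gaps.
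Hence both factors in Lemma~\ref{lem:product} are finite.

Suppose that $p=u^v$. If $v>v_0$, then \eqref{eq:int} gives
$p\ge u_0^{v_0+1}\ge2p_0$, contrary to \eqref{eq:cell}. So $v=v_0$
throughout the cell. Put $\lambda=v_0u_0^{v_0-1}$. Every base $u$ in
the cell satisfies
$u_0^{v_0-1}\le u^{v_0-1}=p/u\le\frac32u_0^{v_0-1}$. For two bases
$u\le u'$, the mean value theorem, applied at each large argument,
now gives
\[
 \lambda(u'-u)\le(u')^{v_0}-u^{v_0}\le\tfrac32\lambda(u'-u).
\]
Thus the bases form a $(\rho/\lambda)$-bounded set, and the coset of
$u$ modulo $\lambda^{-1}U$ determines that of $p$ modulo $U$. By
Lemma~\ref{lem:monoid}(iii) and the scaling rule,
$(\lambda^{-1}U,\rho/\lambda)$ is an $M$-gap. By induction, the bases
meet only finitely many cosets of $\lambda^{-1}U$.
\end{proof}

\begin{corollary}\label{cor:skolem}
Let $R>0$ and let $U_0$ be a convex subgroup. If the Archimedean
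classes of $\{\mu\in M\setminus U_0:\mu\prec R\}$ have order type at
most $\alpha$, then $|X|_{U_0}<\omega^{\alpha+1}$ for every
$R$-bounded $X\subseteq\Sk$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:assembly} with $A=\Sk$, $\Gamma=M$ and
$\beta=\omega$.
\end{proof}

\begin{remark}
For $U=\{f:f\prec\rho\}$, the pair $(U,\rho)$ is always an $M$-gap.
Taking $\rho\in\Sk$, Proposition~\ref{prop:skolem} recovers the
discreteness of limits of ratios proved in \cite{BM}.
\end{remark}

\section{Logarithms across a gap}\label{sec:log}

The derivative of $\log u$ is $1/u$, which is not in $M$, and $L$ need
not be finite across a gap. However, the set $\Lambda$ contains $1$,
so every $\Lambda$-gap lies entirely above or entirely below the scale
$1$. Above that scale we may replace $\log u$ by $\log u^*$. Below it,
the logarithm is essentially linear, and we return to counting Skolem
functions.

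\begin{proposition}[Transfer to logarithms]\label{prop:log}
Let $\beta$ be a closed ordinal, and let $(U,\rho)$ be a
$\Lambda$-gap such that
\begin{equation}\label{eq:hyp}
 |Z|_{gU}<\beta\quad\text{for every $g\in G$ and every
 $g\rho$-bounded $Z\subseteq\Sk$}.
\end{equation}
Then $|X|_U<\beta$ for every $\rho$-bounded $X\subseteq L$.
\end{proposition}
\begin{proof}
Fix $\beta$ and induct on the extent of $X$, for all such pairs
$(U,\rho)$ at once. If $\rho\in U$, then $|X|_U\le1$, so assume
$\rho\notin U$. Any $t\in X$ with $t\prec\rho$ lies in $U$, by
Lemma~\ref{lem:monoid}(iv). By Lemma~\ref{lem:cells} and (I2), it is
enough to treat one cell $Y\subseteq X$. Induction gives
$|W|_U<\beta$, so by \eqref{eq:PW} it remains to show $|P|_U<\beta$.

This is clear for the form $\log x$. Otherwise $p=ab$ with $a=v-1$ and
$b=\log u$, and we bound the two factors in Lemma~\ref{lem:product}.
By Lemma~\ref{lem:monoid}(iv) and the scaling rule,
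$(b_0^{-1}U,\rho/b_0)$ is an $M$-gap. Since $P_1+1\subseteq\Sk$,
Proposition~\ref{prop:skolem} shows that the first factor is finite.

For the second factor put $U'=a_0^{-1}U$ and $\rho'=\rho/a_0$. We have
$a_0\asymp v_0^*\in M\subseteq G$. Therefore $(U',\rho')$ is again a
$\Lambda$-gap satisfying \eqref{eq:hyp}, and $\rho'\notin U'$. We must
show $|P_2|_{U'}<\beta$, where $P_2$ is $\rho'$-bounded.

Suppose first that $1\in U'$. Then $1\prec\rho'$. Replace each
$\log u\in P_2$ by $\log u^*\in L$. Each element changes by $O(1)$, so
its coset modulo $U'$ is unchanged and the new set is still
$\rho'$-bounded. Moreover
\[
 \log u^*\le\log u\le p/2<t_0.
\]
The induction hypothesis for $(U',\rho')$ gives the required bound.

Suppose now that $1\notin U'$. Since $1\in\Lambda$, the gap condition
forces $\rho'\preceq1$. Hence there is a real $C$ such that
$u_0\le u\le Cu_0$ throughout the cell. For two such elements
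$u\le u'$,
\[
 \frac{u'-u}{Cu_0}\le\log u'-\log u\le\frac{u'-u}{u_0}.
\]
So the set $Z\subseteq\Sk$ of values of $u$ is $u_0\rho'$-bounded, and
$|P_2|_{U'}=|Z|_{u_0U'}$. This is less than $\beta$, by \eqref{eq:hyp}
for $(U',\rho')$ with $g=u_0$.
\end{proof}

\section{The induction on the height of the tower}\label{sec:height}

For $R>0$ define
\[
 \nu(R)=\sup\{|X|_{O(1)}:X\subseteq L\text{ is $R$-bounded}\}.
\]
This depends only on the Archimedean class of $R$. Taking logarithms
shows that
\begin{equation}\label{eq:window}
 \bigl|(M\cap[g,gR])/{\asymp}\bigr|\le\nu(\log R)
 \qquad(g>0,\ R\ge2).
\end{equation}

\begin{proposition}\label{prop:nu}
For all $n\ge0$ and $m\ge1$ we have $\nu(E_n(x^m))<\omega_{n+2}$.
\end{proposition}
\begin{proof}
Fix $m$ and induct on $n$. In both parts of the proof we apply
Lemma~\ref{lem:assembly} with $A=L$ and $U_0=O(1)$.

For $n=0$ take $\Gamma=G\cup G\log x$. By (I4), if $g\in G$, $k\in\Z$
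and $x^k\prec g$, then $x^{k+1}\preceq g$. So an element of $G$ lying
between two integer powers of $x$ has the class of such a power. The
elements $\sigma\in\Gamma$ with $1\prec\sigma\prec x^m$ thus fall into
the $2m-1$ classes of
\[
 \log x,\quad x,\quad x\log x,\quad\dots,\quad
 x^{m-1},\quad x^{m-1}\log x.
\]
If $(U,\rho)$ is a $\Gamma$-gap, then it is a $\Lambda$-gap, and
$(gU,g\rho)$ is an $M$-gap for every $g\in G$. By
Proposition~\ref{prop:skolem}, condition \eqref{eq:hyp} holds with
$\beta=\omega$. Proposition~\ref{prop:log} then gives condition (b) of
Lemma~\ref{lem:assembly}, and we obtain
$\nu(x^m)\le\omega^{2m}<\omega_2$.

For $n\ge1$ put $R=E_n(x^m)$ and $\alpha=\nu(\log R)$. Since
$\log R\asymp E_{n-1}(x^m)$, induction gives $\alpha<\omega_{n+1}$.
Choose $\gamma<\omega_n$ with $\alpha<\omega^\gamma$, and put
$\beta=\omega^{\omega^\gamma}$. By \eqref{eq:window} and
Corollary~\ref{cor:skolem},
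\[
 |Z|_{O(g)}<\omega^{\alpha+1}\le\beta
 \quad\text{for every $g\in G$ and every $gR$-bounded
 $Z\subseteq\Sk$}.
\]
Hence \eqref{eq:hyp} holds whenever $U\supseteq O(1)$ and
$\rho\preceq R$, and Proposition~\ref{prop:log} gives condition (b)
for $\Gamma=\Lambda$. Any $\sigma\in\Lambda$ with $\sigma\prec R$ is
$\mu$ or $\mu\log x$ for some $\mu\in M\cap[1,R]$. By
\eqref{eq:window} and (I2), condition (a) holds with the ordinal
$\alpha\oplus\alpha<\omega^\gamma$. Therefore
\[
 \nu(R)\le\beta^{\omega^\gamma}=\omega^{\omega^{\gamma+\gamma}}
 <\omega^{\omega^{\omega_n}}=\omega_{n+2}.\qedhere
\]
\end{proof}

\begin{theorem}[Sharp finite-tower bounds]\label{thm:main}
For all integers $n,m\ge1$,
\[
 |\Sk_{<E_n(x^m)}|<\omega_{n+2},\qquad
 |\Sk_{<E_n(x^m)}/{\asymp}|<\omega_{n+1}.
\]
In particular \eqref{eq:W} holds, and
$|\Sk_{<E_3(x^m)}|<\omega_5<\omega_{10}$.
\end{theorem}
\begin{proof}
Put $R=E_n(x^m)$ and $\alpha=\nu(\log R)$. By
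Proposition~\ref{prop:nu}, $\alpha<\omega_{n+1}$. By
\eqref{eq:window}, the Archimedean classes of $M\cap[1,R]$ have type
at most $\alpha$. They include all classes of $\Sk_{<R}$, by
Lemma~\ref{lem:monoid}(ii), and this proves the second bound. The set
$\Sk_{<R}$ is $R$-bounded, so Corollary~\ref{cor:skolem} with
$U_0=\{0\}$ gives $|\Sk_{<R}|<\omega^{\alpha+1}<\omega_{n+2}$.
Finally, $n+2<r_n$ for all $n\ge1$.
\end{proof}

\section{Exact values and the whole Skolem order}

Let $I_{-1}$ be the set of positive integers, and for $n\ge0$ put
$I_n=\bigcup_{m\ge1}\Sk_{<E_n(x^m)}$. These sets form an increasing
chain of initial segments of $\Sk$.

\begin{lemma}\label{lem:In}
For $n\ge0$, the set $I_n$ is closed under sums and products, and it
contains $u^v$ whenever $u\in I_n$ and $v\in I_{n-1}$. Moreover
$I_n=\Sk_{<E_{n+1}(x)}$ and $\Sk=\bigcup_nI_n$.
\end{lemma}
\begin{proof}
Induction on $n$ gives $E_n(y)^2\le E_n(y^2)$ for $y\ge2$. This yields
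closure under sums and products, and hence the assertion about powers
for $n=0$. If $n\ge1$, $u<E_n(x^m)$ and $v<E_{n-1}(x^m)$, then
$u^v<2^{E_{n-1}(x^m)^2}\le E_n(x^{2m})$. By these closure properties,
every Skolem function lies in some $I_n$.

Since $x^m<2^x$, we have $I_n\subseteq\Sk_{<E_{n+1}(x)}$. Conversely,
we show by induction on $n\ge-1$ that every $t\in\Sk\setminus I_n$
satisfies $t\ge E_{n+1}(x)$. For $n=-1$ this says that nonconstant
Skolem functions are at least $x$, which is clear by induction on
terms. For $n\ge0$, let $t$ be the least element of
$\Sk\setminus I_n$. A shortest term for $t$ expresses it as a sum,
product or power of smaller Skolem functions $u,v$, and these lie in
$I_n$. By the closure properties, $t=u^v$ with $u\ge2$ and
$v\notin I_{n-1}$. Thus $t\ge2^v\ge E_{n+1}(x)$.
\end{proof}

\begin{corollary}
For every $n\ge2$ we have $|\Sk_{<E_n(x)}|=\omega_{n+1}$, and
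$|\Sk|=\varepsilon_0$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $|I_n|\le\omega_{n+2}$ for $n\ge1$. For
the lower bound we use Skolem's construction \cite{Skolem}. Let
$n\ge0$. The functions $x^v$ with $v\in I_{n-1}$ belong to $I_n$, and
by \eqref{eq:int} they lie in distinct Archimedean classes. Their
finite sums also belong to $I_n$ and are ordered like Cantor normal
forms. Hence $|I_n|\ge\omega^{|I_{n-1}|}$. Starting from
$|I_{-1}|=\omega_1$, we obtain $|I_n|\ge\omega_{n+2}$. Both assertions
now follow from Lemma~\ref{lem:In}.
\end{proof}

\appendix
\section{The ratio of two Skolem functions}\label{app}

For completeness we recall the proof of (I4). The argument is due to
Berarducci and Mamino \cite[\S9]{BM}; a version in
logarithmic-exponential series appears in \cite[\S\S6--7]{W}.

We use these standard properties of the surreal numbers
\cite[\S\S5--7]{BM}. They form an ordered exponential field whose
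elements are the Hahn series with real coefficients over a group of
monomials. A series is \emph{purely infinite} if all its monomials
exceed $1$, and the monomials are exactly the exponentials of the
purely infinite series. For infinitesimal $\delta$, both $e^\delta$
and $\log(1+\delta)$ are given by their Taylor series. Sending $x$ to
the surreal number $\omega$ embeds $\Sk$, preserving its order and its
operations, and then $x$ and $\log x$ are monomials. Since (I4) can be
expressed by inequalities between Skolem functions, we may check it
in this field.

Put $\GG_0=x^{\Z}$. Given $\GG_n$, let $J_n$ be the set of purely
infinite series supported in $\GG_n$, including $0$, and put
\[
 \GG_{n+1}=\{\exp(a+(b+k)\log x):a,b\in J_n,\ k\in\Z\}.
\]
The $\GG_n$ form an increasing chain of groups of monomials. Let
$\GG=\bigcup_n\GG_n$ and $J=\bigcup_nJ_n$.

\emph{Every element of $\GG_n$ above $1$ is at least $x$.} This is
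clear for $n=0$. If it holds for $n$, then $\log x\notin\GG_n$. For
$a,b\in J_n$, the series $a$ and $b\log x$ therefore have disjoint
supports, consisting of monomials at least $x$. Hence $a+b\log x$ is
either $0$ or $\succeq x$. So an element of $\GG_{n+1}$ above $1$ is a
positive integer power of $x$ or exceeds all such powers.

\emph{Every Skolem function lies in $J+\N$.} This set contains $1$ and
$x$ and is closed under sums and products. For powers, it suffices to
show that $u^t\in J$ when $2\le u\in J+\N$ and $0<t\in J$. Write
$u=r\mm(1+\delta)$, with $r>0$ real, $\mm\in\GG$, $\mm\ge1$ and
$\delta$ infinitesimal. Write also $t\log(1+\delta)=s+c+\delta'$, with
$s\in J$, $c$ real and $\delta'$ infinitesimal. Then
\[
 u^t=e^c\,\nn\,e^{\delta'},\qquad
 \nn=\exp(t\log r+s+t\log\mm).
\]
Since $\log\mm\in J+(J+\Z)\log x$, we have $t\log\mm\in J+J\log x$,
and so $\nn\in\GG$. Thus $u^t$ is supported in a single $\GG_n$. The
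monomials of $\delta$ are at least $\mm^{-1}$. Consequently each
monomial of $\log(1+\delta)$, hence of $\delta'$, hence of
$e^{\delta'}$, is at least $\mm^{-j}$ for some $j\in\N$. As
$\nn\asymp u^t\succ\mm^j$ for every $j$, the series $u^t$ is purely
infinite, and so it lies in $J$.

Now let $f\prec g$ be Skolem functions. The leading monomial of $g$
divided by that of $f$ is an element of $\GG$ above $1$. It is
therefore at least $x$, which proves $xf\preceq g$.\qed

\end{document}
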